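\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of the non-compact Brin--Katok formula]
{A short proof of the Brin--Katok local entropy formula for non-compact random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Lian and Zhang: the Brin--Katok formula holds for $C^1$ random dynamical systems on a complete Riemannian manifold when the local expansion is log-integrable. The main step is one application of Fubini's theorem, which compares Bowen balls with the atoms of an arbitrary partition of finite conditional entropy. It replaces the null-boundary partitions, the Hamming-ball count and the covering argument of the usual proof. The other inequality comes from a direct form of Ma\~n\'e's partition.
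\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of an invariant measure is defined through partitions, but on a metric space it can often be read from the measure of Bowen balls. For a continuous map of a compact metric space, Brin and Katok \cite{BK} showed in 1983 that the upper and lower exponential decay rates of these measures agree almost everywhere as the radius tends to zero, and that their common value integrates to the entropy. Zhu \cite{Zhu08,Zhu09} obtained versions for random transformations of compact spaces.

For non-compact spaces, it has been observed that the lower decay rate still dominates the entropy of an ergodic measure; see \cite[Appendix A]{Kh} and \cite[Section 2]{Ri}. For Lipschitz maps of complete manifolds, Riquelme \cite{Ri}, following Ledrappier \cite[Proposition 6.3]{Le}, also proved the opposite bound along the return times to a compact set. Recently, Lian and Zhang \cite{LZ} obtained the full formula for random dynamical systems on complete manifolds, without ergodicity, under the integrability condition \eqref{eq:int} below. They also showed by an example that this condition cannot simply be dropped, and they applied the formula to the Margulis--Ruelle inequality. Our purpose is to give a simpler proof of their formula. We do not revisit the example or the application.

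As in \cite{BK,LZ}, we compare Bowen balls with partition atoms in two directions and use the Shannon--McMillan--Breiman theorem. In one direction we need a partition of finite entropy whose dynamical atoms lie inside Bowen balls. Building it from return times is an idea of Ma\~n\'e \cite{Ma}, which is also used in \cite{Le,Ri,LZ}. Here we take returns to a product set $\Omega\times K$ and let the size of a cell be set by the total expansion up to the next return. With these choices, the measurable selections, the fiberwise dimension estimates and the modified local entropies of \cite{LZ} are not needed.

The main change is in the other direction. The usual argument goes back to Katok \cite{Ka} and is followed in \cite{BK,FH,Kh,LZ}. In the form used in \cite{LZ}, it approximates the entropy by finite partitions with null boundaries, makes several limits uniform by Egorov's theorem, bounds the size of Hamming balls by Stirling's formula, and concludes by covering with separated sets. We show instead that for \emph{every} partition $\alpha$ of finite conditional entropy there are a function $g\geq0$ with arbitrarily small integral and a radius $\epsilon>0$ such that
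\begin{equation}\label{eq:key}
\int \frac{\mu_\omega(B(\omega,x,n,\epsilon))}{\mu_\omega(\alpha^n_\omega(x))}\,e^{-S_ng(\omega,x)}\dd\mu(\omega,x)\leq1
\qquad\text{for all }n\geq1.
\end{equation}
Here the numerator is the measure of a Bowen ball, the denominator is the measure of a dynamical atom, and $S_ng$ is a Birkhoff sum. The proof is to exchange the roles of the center of the ball and a point in it. We have not seen \eqref{eq:key} elsewhere, although its ingredients are familiar. Replacing atoms by disjoint compact subsets is a device from Misiurewicz's proof of the variational principle \cite{Mi}. The function $g$ is a code length of the kind behind Fano's inequality \cite{CT}. Passing from an integral bound on a ratio of probabilities to an almost sure bound is the method of Barron \cite{Ba} and Algoet--Cover \cite{AC}.

\subsection{The Brin--Katok local entropy formula}
Let $M$ be a complete Riemannian manifold of dimension $D$, with distance $d$ and open balls $B(x,r)$. Let $\theta$ be an invertible measure-preserving transformation of a Polish probability space $(\Omega,\mathscr F,\mathbb P)$. We write $X=\Omega\times M$ and denote by $\pi_\Omega:X\to\Omega$ the projection.

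\begin{definition}[Random dynamical systems]
A \emph{random dynamical system} (RDS) $\varphi$ on $M$ over $\theta$ is given by a measurable map $(\omega,x)\mapsto\varphi_\omega x$ from $X$ to $M$. Its iterates are $\varphi^0_\omega=\mathrm{id}$ and $\varphi^n_\omega=\varphi_{\theta^{n-1}\omega}\circ\dots\circ\varphi_\omega$, and its skew product is $\varPhi(\omega,x)=(\theta\omega,\varphi_\omega x)$. It is $C^1$ if every $\varphi_\omega$ is $C^1$.
\end{definition}

\begin{definition}[Invariant measures]
The pair $(\varphi,\mu)$ is a \emph{measure-preserving RDS} if $\mu$ is a $\varPhi$-invariant Borel probability measure on $X$ with marginal $\mathbb P$ on $\Omega$. Its \emph{sample measures} are the probability measures $\mu_\omega$ on $M$ in the disintegration $\mathrm d\mu(\omega,x)=\mathrm d\mu_\omega(x)\dd\mathbb P(\omega)$.
\end{definition}

The Bowen balls of $\varphi$ are the sets
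\[
B(\omega,x,n,\epsilon)=\{y\in M: d(\varphi^i_\omega x,\varphi^i_\omega y)<\epsilon\text{ for }0\leq i<n\},
\]
and the entropy $h_\mu(\varphi)$ is recalled in Section~\ref{sec:entropies}. The result to be proved is the following.

\begin{thm}[{Lian--Zhang \cite[Theorem 1.3]{LZ}}]\label{thm:main}
Let $(\varphi,\mu)$ be a $C^1$ measure-preserving RDS on $M$ such that
\begin{equation}\label{eq:int}
\int_X L\dd\mu<\infty,\qquad\text{where}\quad L(\omega,x):=\log^+\sup_{y\in B(x,1)}|\mathrm d_y\varphi_\omega|.
\end{equation}
Then, for $\mu$-a.e.\ $(\omega,x)\in X$,
\[
\lim_{\epsilon\to0}\liminf_{n\to\infty}-\frac1n\log\mu_\omega(B(\omega,x,n,\epsilon))
=\lim_{\epsilon\to0}\limsup_{n\to\infty}-\frac1n\log\mu_\omega(B(\omega,x,n,\epsilon)),
\]
and the $\mu$-integral of this common value is $h_\mu(\varphi)$.
\end{thm}

\begin{remark}
Smoothness enters only through the two elementary facts (G1) and (G2) of Section~\ref{sec:lower}. The same proof therefore works on any complete separable metric space that is a countable union of compact sets of finite upper box dimension, provided (G1) holds for some integrable $L:X\to[0,\infty)$. This includes the locally Lipschitz variant in \cite[Remark 1.4]{LZ}.
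\end{remark}

Section~\ref{sec:entropies} fixes notation and states the standard facts that we use. Section~\ref{sec:lower} constructs the partition for the first comparison. Section~\ref{sec:upper} proves \eqref{eq:key} and then Theorem~\ref{thm:main}. Appendix~\ref{app} reproduces the classical proof of the Shannon--McMillan--Breiman theorem in the form needed here.

\section{Entropies of random dynamical systems}\label{sec:entropies}

For a function $g$ on $X$ we write $S_ng=\sum_{i=0}^{n-1}g\circ\varPhi^i$. If $g\in L^1(\mu)$, Birkhoff's theorem says that $g^*:=\lim_n S_ng/n$ exists a.e.\ and that $\int g^*\dd\mu=\int g\dd\mu$. We use the convention $0\cdot\infty=0$.

\subsection{Measure-theoretic entropy}
The fiber of a set $A\subset X$ is $A_\omega=\{x:(\omega,x)\in A\}$. For a countable measurable partition $\alpha$ of $X$, let $\alpha_\omega(x)$ be the fiber at $\omega$ of the atom containing $(\omega,x)$, and put
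\[
\alpha^n=\bigvee_{i=0}^{n-1}\varPhi^{-i}\alpha,\qquad
I_\alpha(\omega,x)=-\log\mu_\omega(\alpha_\omega(x)),\qquad
H_\mu(\alpha|\pi_\Omega)=\int_X I_\alpha\dd\mu.
\]
We call $\alpha$ \emph{admissible} if $H_\mu(\alpha|\pi_\Omega)<\infty$. By Jensen's inequality, this holds whenever $H_\mu(\alpha):=-\sum_{A\in\alpha}\mu(A)\log\mu(A)$ is finite. As in \cite{LZ}, the entropy is defined by
\[
h_\mu(\varphi,\alpha)=\lim_{n\to\infty}\frac1nH_\mu(\alpha^n|\pi_\Omega),\qquad
h_\mu(\varphi)=\sup_{\alpha\text{ admissible}}h_\mu(\varphi,\alpha).
\]
The next theorem is standard; compare \cite{Bo} and \cite[Appendix B]{Do}, or see Appendix~\ref{app}.

\begin{thm}[Shannon--McMillan--Breiman]\label{thm:smb}
If $\alpha$ is admissible, then
\[
h_\alpha(\omega,x):=\lim_{n\to\infty}-\frac1n\log\mu_\omega(\alpha^n_\omega(x))
\]
exists $\mu$-a.e., and $\int h_\alpha\dd\mu=h_\mu(\varphi,\alpha)<\infty$.
\end{thm}

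\subsection{Local entropies}
For $\epsilon>0$, put
\[
\overline h_\epsilon(\omega,x)=\limsup_{n\to\infty}-\frac1n\log\mu_\omega(B(\omega,x,n,\epsilon)),
\]
and define $\underline h_\epsilon$ in the same way with $\liminf$. These functions are measurable by Fubini's theorem, because the set $\{(\omega,x,y):y\in B(\omega,x,n,\epsilon)\}$ is measurable. As $\epsilon\downarrow0$ they increase to the \emph{upper} and \emph{lower local entropies} $\overline h$ and $\underline h$, and $0\leq\underline h\leq\overline h\leq\infty$.

We obtain almost sure bounds from the following observation (see \cite{AC,Ba}).

\begin{lemma}\label{lem:bc}
If $F_n\geq0$ and $\int F_n\dd\mu\leq1$ for all $n\geq1$, then $\mu$-a.e.\ one has $F_n\leq n^2$ for all large $n$.
\end{lemma}

\begin{proof}
The sum $\sum_nF_n/n^2$ is integrable, so its terms tend to zero a.e.
\end{proof}

\section{Lower bound for the measure-theoretic entropy}\label{sec:lower}

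This section proves the first of the two comparisons.

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main}, let $K\subset M$ be compact and let $0<\epsilon\leq1$. There is an admissible partition $\alpha$ such that, for $\mu$-a.e.\ $(\omega,x)\in\Omega\times K$,
\[
\alpha^n_\omega(x)\subset B(\omega,x,n,\epsilon)\qquad\text{for all }n\geq1.
\]
In particular, $\overline h_\epsilon\leq h_\alpha$ a.e.\ on $\Omega\times K$.
\end{proposition}

We need two geometric facts.
\begin{itemize}
\item[(G1)] If $d(x,y)<e^{-L(\omega,x)}$, then $d(\varphi_\omega x,\varphi_\omega y)\leq e^{L(\omega,x)}d(x,y)$.
\item[(G2)] There is $c=c(K,\epsilon)\geq1$ such that, for each integer $k\geq0$, the set $K$ has a Borel partition $\mathcal P_k$ into at most $ce^{Dk}$ sets of diameter less than $\epsilon e^{-k}$.
\end{itemize}
For (G1), apply the mean value inequality along a minimizing geodesic from $x$ to $y$, which stays in $B(x,1)$. For (G2), cover $K$ by finitely many Lipschitz images of $[0,1]^D$, subdivide these cubes, and make the resulting subsets of $K$ disjoint.

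\subsection{Construction of the partition}
Put $G=\Omega\times K$. For $z\in X$, let $\tau(z)=\inf\{i\geq1:\varPhi^iz\in G\}$, possibly infinite, and let
\[
R(z)=\sum_{0\leq i<\tau(z)}L(\varPhi^iz)\in[0,\infty].
\]
By definition,
\begin{equation}\label{eq:rec}
R=L+(\one_{X\setminus G}\,R)\circ\varPhi.
\end{equation}
Hence the bounded function $R_N=\min\{R,N\}$ satisfies $R_N\leq L+(\one_{X\setminus G}\,R_N)\circ\varPhi$. Integrating and using the invariance of $\mu$, we get $\int_GR_N\dd\mu\leq\int_X L\dd\mu$. Letting $N\to\infty$ gives Kac's inequality
\begin{equation}\label{eq:kac}
\int_GR\dd\mu\leq\int_XL\dd\mu<\infty.
\end{equation}
Let $\alpha$ consist of the sets
\[
A_{k,P}=\{(\omega,x):\ \lceil R(\omega,x)\rceil=k,\ x\in P\},\qquad k\geq0,\quad P\in\mathcal P_k,
\]
together with the complement $A_*$ of their union.

\subsection{Proof of Proposition~\ref{prop:lower}}
We first check that $\alpha$ is admissible. Put $p(A_*)=1$ and $p(A_{k,P})=c^{-1}e^{-(D+1)k}$. By (G2), these numbers sum to at most $1+\sum_{k\geq0}e^{-k}<3$. Since $\log u\leq u$, each atom $A$ of positive measure satisfies $\mu(A)\log\bigl(p(A)/\mu(A)\bigr)\leq p(A)$. Summing over the atoms and using \eqref{eq:kac}, we obtain
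\[
H_\mu(\alpha)\leq3-\sum_{A\in\alpha}\mu(A)\log p(A)
\leq3+\log c+(D+1)\int_G(R+1)\dd\mu<\infty.
\]

By \eqref{eq:kac}, the set $G\cap\{R=\infty\}$ is null, so the forward orbit of a.e.\ $z=(\omega,x)\in G$ avoids it. Fix such a $z$, let $y\in\alpha^n_\omega(x)$, and put $d_i=d(\varphi^i_\omega x,\varphi^i_\omega y)$. We show by induction that
\[
d_i<\epsilon e^{-R(\varPhi^iz)}\qquad\text{for }0\leq i<n.
\]
Suppose first that $\varPhi^iz\in G$, as is the case for $i=0$. Then $\varPhi^iz$ lies in some $A_{k,P}$ with $k\geq R(\varPhi^iz)$. Both $\varphi^i_\omega x$ and $\varphi^i_\omega y$ belong to $P$, so $d_i<\epsilon e^{-k}$, as required.

If $\varPhi^iz\notin G$, then $R(\varPhi^{i-1}z)=L(\varPhi^{i-1}z)+R(\varPhi^iz)$ by \eqref{eq:rec}. The bound for $i-1$ allows us to apply (G1), which gives
\[
d_i\leq e^{L(\varPhi^{i-1}z)}d_{i-1}<\epsilon e^{-R(\varPhi^iz)}.
\]
This closes the induction. Since $R\geq0$, we conclude that $y\in B(\omega,x,n,\epsilon)$.\qed

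\section{Upper bound for the measure-theoretic entropy}\label{sec:upper}

We now prove the second comparison and deduce Theorem~\ref{thm:main}. This comparison uses neither \eqref{eq:int} nor the continuity of the maps $\varphi_\omega$. We begin with a lemma that involves no dynamics.

\begin{lemma}\label{lem:weight}
Let $\alpha$ be admissible and let $0<t<1/2$. There are $\epsilon>0$ and a measurable function $g:X\to[0,\infty]$ with $\int g\dd\mu\leq3t$ such that the numbers
\[
q(A\,|\,\omega,y):=\sup\bigl\{e^{-g(\omega,x)}:x\in A_\omega\cap B(y,\epsilon)\bigr\}\qquad(\sup\varnothing=0)
\]
satisfy $\sum_{A\in\alpha}q(A\,|\,\omega,y)\leq1$ for every $(\omega,y)\in X$.
\end{lemma}

\begin{proof}
The measure $\mu$ is inner regular on the Polish space $X$, and $I_\alpha$ is integrable. So we can choose finitely many compact sets $C_1,\dots,C_r$, contained in distinct atoms of $\alpha$, whose union $C$ satisfies $\int_{X\setminus C}(I_\alpha-\log t)\dd\mu\leq t$. Define $g$ by
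\[
e^{-g(\omega,x)}=
\begin{cases}
1-t,&(\omega,x)\in C,\\
t\,\mu_\omega(\alpha_\omega(x)),&(\omega,x)\notin C.
\end{cases}
\]
Then $\int g\dd\mu\leq-\log(1-t)+t\leq3t$.

Disjoint compact sets are at positive distance from one another in a product metric on $X$. Hence there is $\epsilon>0$ such that every set $\{\omega\}\times B(y,\epsilon)$ meets at most one $C_j$. For a given $(\omega,y)$, it follows that $q(A\,|\,\omega,y)\leq t\mu_\omega(A_\omega)$ for all atoms $A$ with at most one exception. The exceptional atom contributes at most $\sup e^{-g}\leq1-t$, so the sum is at most $t+(1-t)=1$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every measure-preserving RDS $(\varphi,\mu)$ on $M$ and every admissible partition $\alpha$, one has $h_\alpha\leq\underline h$ $\mu$-a.e.
\end{proposition}

\begin{proof}
Fix $t\in(0,1/2)$ and take $\epsilon$, $g$ and $q$ from Lemma~\ref{lem:weight}. We first prove \eqref{eq:key}. Fix $\omega$ and $n$, and abbreviate $B_n(x)=B(\omega,x,n,\epsilon)$. Since $\alpha^n$ is countable, $\mu_\omega(\alpha^n_\omega(x))>0$ for $\mu_\omega$-a.e.\ $x$. Since $y\in B_n(x)$ if and only if $x\in B_n(y)$, Fubini's theorem gives
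\begin{equation}\label{eq:fubini}
\int_M\frac{\mu_\omega(B_n(x))\,e^{-S_ng(\omega,x)}}{\mu_\omega(\alpha^n_\omega(x))}\dd\mu_\omega(x)
=\int_M\int_{B_n(y)}\frac{e^{-S_ng(\omega,x)}}{\mu_\omega(\alpha^n_\omega(x))}\dd\mu_\omega(x)\dd\mu_\omega(y).
\end{equation}
Fix $y$, and split the inner integral over the atoms $E=\bigcap_{i=0}^{n-1}\varPhi^{-i}A_i$ of $\alpha^n$ with $\mu_\omega(E_\omega)>0$. If $x\in E_\omega\cap B_n(y)$, then $\varphi^i_\omega x\in(A_i)_{\theta^i\omega}\cap B(\varphi^i_\omega y,\epsilon)$ for each $i<n$, and therefore
\[
e^{-S_ng(\omega,x)}\leq\prod_{i=0}^{n-1}q\bigl(A_i\,|\,\varPhi^i(\omega,y)\bigr).
\]
The set $E_\omega\cap B_n(y)$ has measure at most $\mu_\omega(E_\omega)$, and on it the denominator equals $\mu_\omega(E_\omega)$. So $E$ contributes at most this product, and the inner integral is at most
\[
\sum_{A_0,\dots,A_{n-1}\in\alpha}\ \prod_{i=0}^{n-1}q\bigl(A_i\,|\,\varPhi^i(\omega,y)\bigr)
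=\prod_{i=0}^{n-1}\sum_{A\in\alpha}q\bigl(A\,|\,\varPhi^i(\omega,y)\bigr)\leq1.
\]
Integrating \eqref{eq:fubini} over $\omega$ proves \eqref{eq:key}.

By \eqref{eq:key} and Lemma~\ref{lem:bc}, for a.e.\ $(\omega,x)$ and all large $n$,
\[
-\log\mu_\omega(B(\omega,x,n,\epsilon))\geq-\log\mu_\omega(\alpha^n_\omega(x))-S_ng(\omega,x)-2\log n.
\]
Dividing by $n$ and letting $n\to\infty$, we get $\underline h\geq\underline h_\epsilon\geq h_\alpha-g^*$ a.e. Since $g^*\geq0$,
\[
\int_X(h_\alpha-\underline h)^+\dd\mu\leq\int_Xg^*\dd\mu=\int_Xg\dd\mu\leq3t.
\]
The left-hand side does not depend on $t$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose compact sets $K_1\subset K_2\subset\cdots$ with union $M$. Let $\alpha_m$ be the partition given by Proposition~\ref{prop:lower} for $K=K_m$ and $\epsilon=1/m$. By Propositions~\ref{prop:lower} and~\ref{prop:upper},
\[
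\one_{\Omega\times K_m}\,\overline h_{1/m}\leq h_{\alpha_m}\leq\underline h\leq\overline h\qquad\mu\text{-a.e.}
\]
The left-hand side increases to $\overline h$ as $m\to\infty$. Hence $\underline h=\overline h$ a.e. Moreover, monotone convergence, Theorem~\ref{thm:smb} and Proposition~\ref{prop:upper} give
\[
\int\overline h\dd\mu\leq\sup_m h_\mu(\varphi,\alpha_m)\leq h_\mu(\varphi)
=\sup_{\alpha\text{ admissible}}\int h_\alpha\dd\mu\leq\int\underline h\dd\mu,
\]
so all these quantities are equal.
\end{proof}

\begin{remark}
Because both comparisons are pointwise, we did not need to know that $h_\mu(\varphi)$ is finite. The bound $h_\mu(\varphi)\leq D\int L\dd\mu$, obtained in the proof of \cite[Proposition 4.4]{LZ}, follows by the same reasoning as there. Fix $K$ and $\epsilon$ as in Section~\ref{sec:lower}. By (G2), the function equal to $\bigl(ce^{Dk}\mu_\omega(\mathcal P_k(x))\bigr)^{-1}$ on $\Omega\times K$ and to zero elsewhere has integral at most $1$. So Lemma~\ref{lem:bc} gives $\mu_\omega(\mathcal P_k(x))\geq(ck^2e^{Dk})^{-1}$ for a.e.\ $(\omega,x)\in\Omega\times K$ and all large $k$. By (G1) and induction, $\mathcal P_k(x)\subset B(\omega,x,n,\epsilon)$ whenever $k\geq S_nL(\omega,x)$. Taking $k=\lceil na\rceil$ with $a>L^*(\omega,x)$ yields $\overline h_\epsilon(\omega,x)\leq Da$. Thus $\overline h\leq DL^*$ a.e., and integration gives the bound.
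\end{remark}

\appendix

\section{The Shannon--McMillan--Breiman theorem}\label{app}

Theorem~\ref{thm:smb} is often stated only for finite partitions, ergodic measures or invertible maps. The argument of Breiman \cite{Br} and Chung \cite{Ch} needs none of these restrictions, and we reproduce it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:smb}]
Let $\mathscr C_0=\pi_\Omega^{-1}\mathscr F$. Since $\theta$ is invertible, $\varPhi^{-1}\mathscr C_0=\mathscr C_0$. For $k\geq1$, let $\mathscr C_k$ be the $\sigma$-algebra generated by $\mathscr C_0$ and $\varPhi^{-1}\alpha^k$. Put
\[
f_k=-\sum_{A\in\alpha}\one_A\log\mu(A|\mathscr C_k),\qquad F=\sup_{k\geq0}f_k.
\]
Then $f_0=I_\alpha$, and the chain rule for information gives $I_{\alpha^n}=f_{n-1}+I_{\alpha^{n-1}}\circ\varPhi$ for $n\geq2$. Hence
\begin{equation}\label{eq:chain}
I_{\alpha^n}=\sum_{i=0}^{n-1}f_{n-1-i}\circ\varPhi^i.
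\end{equation}
By the martingale convergence theorem, $f_k$ converges a.e.\ to a function $f$.

We next show that $F$ is integrable. Given $A\in\alpha$ and $s>0$, let $E_k\in\mathscr C_k$ be the set where $k$ is the first index with $\mu(A|\mathscr C_k)<e^{-s}$. Then $\mu(A\cap E_k|\mathscr C_0)\leq e^{-s}\mu(E_k|\mathscr C_0)$. Summing over $k$, we get
\[
\mu\bigl(A\cap\{F>s\}\,\big|\,\mathscr C_0\bigr)\leq\min\{\mu(A|\mathscr C_0),e^{-s}\}.
\]
For $0\leq u\leq1$ we have $\int_0^\infty\min\{u,e^{-s}\}\dd s=u-u\log u$. Integrating in $s$, summing over $A$ and integrating over $X$ therefore gives $\int F\dd\mu\leq1+H_\mu(\alpha|\pi_\Omega)<\infty$.

Put $v_N=\sup_{k\geq N}|f_k-f|\leq F$. By dominated convergence, $\int v_N\dd\mu\to0$. For $n>N$, \eqref{eq:chain} gives
\[
|I_{\alpha^n}-S_nf|\leq S_nv_N+(S_nF-S_{n-N}F).
\]
By Birkhoff's theorem, $\limsup_n|I_{\alpha^n}/n-f^*|\leq v_N^*$ a.e. Since $\int v_N^*\dd\mu\to0$, the limit $h_\alpha$ exists and equals $f^*$ a.e. Finally, dominated convergence and \eqref{eq:chain} give
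\[
\int f^*\dd\mu=\int f\dd\mu=\lim_{k\to\infty}\int f_k\dd\mu
=\lim_{n\to\infty}\frac1n\int I_{\alpha^n}\dd\mu=h_\mu(\varphi,\alpha).\qedhere
\]
\end{proof}

\end{document}
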